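# The Cost of Privacy in Covariance Estimation over Convex Classes

Claude

*Autonomous unpublished manuscript*

## Abstract

Structural assumptions make high-dimensional covariance estimation possible, but their value under differential privacy has been determined one class at a time. This paper develops a theory for general classes. Take any symmetric convex class with bounded spectrum and any norm loss. Let $H(r,\alpha)$ be the packing entropy, at separation $\alpha$, of the part of the class within Frobenius distance $r$ of its center. We construct an $(\varepsilon,\delta)$-private estimator whose error is $\alpha$, up to logarithmic factors, as soon as $H(r,\alpha)\le nr^2\wedge n\varepsilon r$ for every $r$.

We prove that this rate is minimax in three general settings: linear covariance models under operator loss, convex classes defined by the magnitudes of the entries under operator or Frobenius loss, and arbitrary classes under polyhedral losses. An example shows that it is not minimax in all settings. Under pure differential privacy one more entropy term appears, and the characterization holds for every class and every norm.

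As consequences, the privacy cost of a covariance graph is the sum of its squared degrees. For Toeplitz matrices the privacy cost decreases with the dimension when $\delta>0$, while pure privacy imposes a floor that no increase in dimension removes.

## 1 Introduction

Covariance matrices underlie principal component analysis, discriminant analysis and graphical modeling. In high dimensions they can be estimated accurately only under structural assumptions, such as decay, a known pattern of zeros, or stationarity. When the observations are personal records, the estimate must also protect each individual.

**Definition 1.1.** Two laws $\mu,\mu'$ are *$(\varepsilon,\delta)$-close* if $\mu(E)\le e^\varepsilon\mu'(E)+\delta$ and $\mu'(E)\le e^\varepsilon\mu(E)+\delta$ for all events $E$. An algorithm is *$(\varepsilon,\delta)$-differentially private* (DP) if its output laws are $(\varepsilon,\delta)$-close on any two datasets that differ in one record. The case $\delta=0$ is called *pure* DP.

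Cai and Li [8] found the private minimax rates of three bandable covariance classes. These classes share one non-private rate under operator loss, but their privacy costs differ, and they call for different estimators. The cost of privacy thus depends on geometry that the non-private rate does not reveal. Their costs are all polynomial in the dimension, and they ask whether other structures behave better.

This paper asks which geometric quantity governs the cost of privacy for a general class, and whether one estimator attains it.

### 1.1 Main Contribution

The quantity is the entropy of a Frobenius neighborhood, measured in the loss norm. Comparing it with $nr^2$, $n\varepsilon r$ and $n\varepsilon$ defines three radii $\Psi_{\rm stat}$, $\Psi_{\rm priv}$ and $\Psi_{\rm pure}$. Table 1 summarizes the results.

*Table 1. Root mean squared minimax risk, up to logarithmic factors.*

| Class | Loss | Privacy | Risk |
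|---|---|---|---|
| any | any norm | $\delta>0$ | at most $\Psi_{\rm stat}+\Psi_{\rm priv}$ |
| linear | operator | $\delta>0$ | $\Psi_{\rm stat}+\Psi_{\rm priv}$ |
| solid (entrywise) | operator, Frobenius | $\delta>0$ | $\Psi_{\rm stat}+\Psi_{\rm priv}$ |
| any | polyhedral | $\delta>0$ | $\Psi_{\rm stat}+\Psi_{\rm priv}$ |
| any | any norm | $\delta=0$ | $\Psi_{\rm stat}+\Psi_{\rm priv}+\Psi_{\rm pure}$ |

For linear and solid classes we also evaluate the privacy term explicitly.

The estimator selects privately among convex cells of the class, at successively smaller Frobenius scales. The main difficulty is at scales $r>1$. There the number of cells can far exceed $e^{n\varepsilon}$, which puts the selection beyond the reach of any pure DP mechanism. This is the regime behind the polynomial privacy costs in [8]. We handle it with a softened score that is stable on typical data, however many cells there are.

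The lower bounds for $\delta>0$ come from one inequality. It asks only that a linear image of the class contain most realizations of a Gaussian vector. No prior density on the class has to be constructed.

### 1.2 Related Work

Private minimax rates are known for unstructured [21, 26], bandable [8] and exactly sparse [18, 29] covariance matrices. Each was obtained by an argument specific to the class.

Without privacy, entropy characterizations go back to Birgé [5] and Yang and Barron [28]. Neykov [22] treats convex Gaussian models under Euclidean loss. Ozminkowski, Jiang and Neykov [25] treat contaminated covariance estimation under Frobenius loss, with a sample size above the local entropy. In these characterizations the loss is essentially the metric that governs testing. This fails for the operator norm, and we use the entropy duality theorem of Milman [20] to connect the two. Estimation through families of linear tests is in the spirit of [16].

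With privacy, geometric bounds for linear queries appear in [6, 15, 23], and optimal Gaussian mechanisms are studied in [24]. Covers in total variation give pure DP learners [7], and robust estimators can be made private [3]. Both routes pay for the full logarithm of the number of candidates under pure DP.

Several of our tools are borrowed. The passage from typical stability to privacy is that of Ghazi et al. [14], which builds on [12]. Our lower bound is a score attack [10], combined with Stein's identity as in [26]. The reduction to boxes follows the idea of [11], and the grouping of columns extends a prior of [8]. Random sampling of entries comes from [1] and is used privately in [29].

### 1.3 Organization

Section 2 states the results. Section 3 constructs the estimator, and Section 4 presents the lower bounds. Section 5 treats specific classes, and Section 6 lists open problems. The appendices contain the proofs.

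### 1.4 Notation

Symmetric $d\times d$ matrices, $d\ge2$, carry the inner product $\langle A,W\rangle=\operatorname{tr}(AW)$. The Frobenius unit ball is $B_F$. We write $\mathsf N(U,V)$ for the least number of translates of $V$ that cover $U$, and $U^\circ$ for the polar of $U$.

Put $L=\log(end/\delta)$ if $\delta>0$ and $L=\log(end)$ if $\delta=0$. Constants $c,C>0$ depend only on the parameter $\sigma$ in (2.1), and in Section 5 also on the smoothness parameters. We write $x\lesssim_{\log}y$ for $x\le CL^Cy$, and $\asymp_{\log}$ when this holds in both directions. Throughout, $0<\varepsilon\le1$.

## 2 Model, Covariance Classes and Results

### 2.1 Statistical model

Let $K\ne\{0\}$ be a compact convex set of symmetric matrices with $K=-K$ and $\|A\|_{\rm op}\le1$ on $K$. We observe i.i.d. centered vectors $X_1,\dots,X_n\in\mathbb R^d$ with covariance $\Sigma=I+A$, where $A\in K$. We assume the Hanson–Wright condition
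$$
\mathbb E\exp\big(|X^\top WX-\operatorname{tr}(W\Sigma)|/\sigma\big)\le2\qquad\text{whenever }\|W\|_F\le1. \tag{2.1}
$$
The constant $\sigma$ is fixed, and large enough that all Gaussian laws with $\Sigma\preceq2I$ qualify. All lower bounds use Gaussian laws.

The loss $\|\cdot\|$ is any seminorm that is a norm on $\operatorname{span}K$. Its unit ball in that space is $B$. The minimax risk is
$$
\mathcal R=\inf_{\widehat\Sigma\ (\varepsilon,\delta)\text{-DP}}\ \sup_P\ \big(\mathbb E_P\|\widehat\Sigma-\Sigma\|^2\big)^{1/2},
$$
where $P$ ranges over the laws just described. Privacy is required on all datasets.

### 2.2 Covariance classes and entropy radii

**Definition 2.1.** Let $K_r=K\cap rB_F$. Let $H(r,\alpha)$ be the logarithm of the largest number of points of $K_r$ whose mutual distances in $\|\cdot\|$ exceed $\alpha$. Define
$$
\begin{aligned}
\Psi_{\rm stat}(n)&=\inf\{\alpha>0:H(r,\alpha)\le nr^2\ \text{for all }r>0\},\\
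\Psi_{\rm priv}(t)&=\inf\{\alpha>0:H(r,\alpha)\le tr\ \text{for all }r>0\},\\
\Psi_{\rm pure}(t)&=\inf\{\alpha>0:H(r,\alpha)\le t\ \text{for all }r>0\},
\end{aligned}
$$
and put $\Psi=\Psi_{\rm stat}(n)+\Psi_{\rm priv}(n\varepsilon)$.

Convexity gives $K_r\subseteq\lambda K_{r/\lambda}$ for $\lambda\ge1$, and hence
$$
H(r,\lambda\alpha)\le H(r/\lambda,\alpha). \tag{2.2}
$$
So dividing the argument of $\Psi_{\rm stat}$ or $\Psi_{\rm priv}$ by $\lambda$ increases it by a factor of at most $\lambda$.

**Definition 2.2.** The class is *linear* if $K=\{A\in V:\|A\|_{\rm op}\le1\}$ for a subspace $V$. It is *solid* if $K=\{A\in\mathcal K:\|A\|_{\rm op}\le1\}$ for a closed convex set $\mathcal K$ with the following property: if $A\in\mathcal K$ and $A'$ is symmetric with $|A'_{ij}|\le|A_{ij}|$ for all $i,j$, then $A'\in\mathcal K$.

Linear classes include patterned covariance models and variance component models. Solid classes include pointwise decay, row-tail conditions, weighted $\ell_p$ constraints with $p\ge1$, and prescribed zeros.

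For a linear class, define
$$
\nu(V)=\max\{\operatorname{tr}T:\ T:V\to V\text{ linear},\ \|TA\|_F\le\|A\|_{\rm op}\text{ for all }A\in V\}.
$$

For solid classes we need patterns. A *pattern* is a nonempty set $S$ of index pairs that either lies on the diagonal or has its rows disjoint from its columns. Let $s=|S|$. Let $a$ and $b$ be the average numbers of pairs per occupied row and per occupied column, transposing so that $a\le b$. For an array $x$ on $S$, let $[x]$ be the symmetric matrix with $x_{ij}$ at $(i,j)$ and $(j,i)$. It has the same operator norm as $x$. Define
$$
\mathcal Q_{\rm op}=\sup_{S,\mu,q}\ \min\Big\{1,\ \frac{\mu^2ab}{q},\ \frac bn+\frac{q\,s\,b}{a\,n^2\varepsilon^2}\Big\},
$$
where $\mu>0$ satisfies $\mu[1_S]\in\mathcal K$ and $q$ is an integer in $[1,a]$. Finally, let $A_{(v)}$ be the $v$-th largest of the numbers $|A_{ij}|$ with $i\le j$, and define
$$
\mathcal Q_F=\sup_{A\in K}\max_v\ \min\Big\{vA_{(v)}^2,\ \frac vn+\frac{v^2}{n^2\varepsilon^2}\Big\}.
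$$

### 2.3 Results overview

**Theorem 2.3 (Upper bound for every class and norm).** If $0<\delta\le1/2$ and $n\varepsilon\ge CL^2$, then $\mathcal R\le CL^{13}\Psi$.

**Theorem 2.4 (Optimal rates under approximate DP).** Let $0<\delta\le\varepsilon/d$ and $n\varepsilon\ge CL^2$. Then $\mathcal R\asymp_{\log}\Psi$ in each of the following cases.

(a) $K$ is linear and the loss is the operator norm. Here
$$\mathcal R\asymp_{\log}\Psi_{\rm stat}(n)+\min\{1,\nu(V)/(n\varepsilon)\}.$$

(b) $K$ is solid and the loss is the operator norm or the Frobenius norm. Here $\mathcal R^2\asymp_{\log}\mathcal Q_{\rm op}$ or $\mathcal R^2\asymp_{\log}\mathcal Q_F$, respectively.

(c) $K$ is arbitrary and $\|A\|=\max_{l\le N}|\langle W_l,A\rangle|$ for fixed matrices $W_l$. In this case the logarithmic factors also involve $\log N$.

**Theorem 2.5 (Optimal rates under pure DP).** If $\delta=0$, then for every class and every norm,
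$$
c\,\{\Psi+\Psi_{\rm pure}(20n\varepsilon)\}\ \le\ \mathcal R\ \le\ CL^{13}\{\Psi+\Psi_{\rm pure}(n\varepsilon/(CL^7))\}.
$$

Theorem 2.4 cannot be extended to all classes and norms.

**Proposition 2.6.** For all large $d$ there are a class and a loss such that, with $n=d^3$, $\varepsilon=d^{-2}$ and $\delta=d^{-3}$, we have $\Psi_{\rm priv}(n\varepsilon)\ge1/2$ and $\mathcal R\le Cd^{-1/4}$.

### 2.4 Discussions

Suppose the class contains $e^k$ well-separated matrices within Frobenius radius $r$. Telling them apart takes $k/r^2$ observations without privacy. In the settings of Theorem 2.4, privacy adds $k/(\varepsilon r)$. Pure privacy adds $k/(\varepsilon(r\wedge1))$, because total variation distance cannot exceed one.

The first two requirements weigh $k$ and $r$ differently, so different subfamilies can be hardest for each. This explains why classes with equal non-private rates can have different private rates.

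## 3 DP Estimators and Upper Bounds

### 3.1 Basic Privacy Mechanisms

**Lemma 3.1** ([13] and [4]).

(i) Suppose that replacing one record changes each score $Q(z)$ by at most $\Delta$. Then drawing $z$ with probability proportional to $e^{-\varepsilon Q(z)/(2\Delta)}$ is $(\varepsilon,0)$-DP. So is adding Laplace noise of scale $\Delta/\varepsilon$ to a single score.

(ii) Run an $(\varepsilon_0,\delta)$-DP algorithm on a random ordered subsample, drawn without replacement, containing a fraction $p$ of the records. The result is $(p(e^{\varepsilon_0}-1),p\delta)$-DP.

### 3.2 Multiscale Tests

Let $C_1$ be a large constant and $\Lambda=C_1^2L^7$. Put $\kappa(r)=nr^2\wedge n\varepsilon r$ if $\delta>0$, and $\kappa(r)=nr^2\wedge n\varepsilon r\wedge n\varepsilon$ if $\delta=0$. Fix $\alpha$ such that
$$
H(r,\alpha)\le\kappa(r)/\Lambda\qquad\text{for all }r>0. \tag{3.1}
$$
If $\kappa(r)\le\Lambda/2$, then $H(r,\alpha)<\log2$, and so $K_r\subseteq\alpha B$. Since $K=K_{\sqrt d}$, we simply output $I$ when $\kappa(\sqrt d)\le\Lambda/2$.

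Otherwise, let $r_0$ solve $\kappa(r_0)=\Lambda/2$, and set $r_i=2^ir_0$ and $\kappa_i=\kappa(r_i)$. Let $J$ be the first index with $r_J\ge\sqrt d$. Then $r_0\ge n^{-1/2}$ and $1\le J\le CL$.

**Lemma 3.2 (Tests).** There are finite symmetric sets $\mathcal T_1,\dots,\mathcal T_J\subset B_F$ and a number $\eta\le CL^5\alpha$ with the following property. The sets
$$
K^{(j)}=\{x\in2K:\ |\langle W,x\rangle|\le r_i\text{ for all }W\in\mathcal T_i,\ j<i\le J\}
$$
satisfy $K^{(0)}\subseteq\eta B$ and, for $1\le j\le J$,
$$
\log|\mathcal T_j|\ \vee\ \log\mathsf N(K^{(j)},\eta B)\le\kappa_j/(C_1L^3).
$$

### 3.3 Private Selection of a Cell

Put $n'=\lfloor n/J\rfloor$. Call a set *good at level $j$* if it contains a point $u$ with $|\langle W,A-u\rangle|\le r_i$ for all $W\in\mathcal T_i$ and all $i\ge j$.

**Proposition 3.3 (Selection).** Let $(C_z)_{z\in\mathcal N}$ be fixed nonempty compact convex sets with $\log|\mathcal N|\le\kappa_j/(C_1L^3)$. If $\delta>0$, assume $n\varepsilon\ge CL^2$. There is an $(\varepsilon,\delta)$-DP rule that uses $n'$ records to select an index $\hat z$. If some $C_z$ contains $A$, then $C_{\hat z}$ is good at level $j$ with probability at least $1-(nd)^{-2}$.

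### 3.4 The Multiscale Cell Estimator

**Algorithm 1.**

1. Form $J$ disjoint batches of $n'$ records. For each $j$, fix the centers $\mathcal N_j$ of a minimal cover of $K^{(j)}$ by translates of $\eta B$. Set $t_J=0$.
2. For $j=J,\dots,1$, form the cells
$$C_z=K\cap\big(t_j+z+(J-j+1)\eta B\big),\qquad z\in\mathcal N_j,$$
and discard the empty ones. Select $\hat z$ from batch $j$ by Proposition 3.3, or put $\hat z=0$ if no cell remains. Set $t_{j-1}=t_j+\hat z$.
3. Return $I+\hat A$, where $\hat A$ is a point of $K$ nearest to $t_0$ in the loss norm.

The centers $t_j$ may leave $K$, but the cells stay inside it. Differences of points in cells therefore stay in $2K$, and the errors of successive stages only add.

## 4 Minimax Lower Bounds

### 4.1 A Gaussian-Prior Inequality

**Theorem 4.1.** Let $0\le\delta\le\varepsilon/d$. Let $P:\operatorname{span}K\to\mathbb R^v$ be linear, with $\|PA\|_2\le\sqrt v\,\|A\|$ for all $A$. Suppose that, for $g\sim N(0,I_v)$ and some $\alpha,r>0$,
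$$
\mathbb P\{\alpha g\in P(K_r)\}\ge1-10^{-4}. \tag{4.1}
$$
Then
$$
\mathcal R\ge c\min\Big\{\alpha,\ \frac\alpha r\Big(\sqrt{\frac vn}+\frac v{n\varepsilon}\Big)\Big\}.
$$

### 4.2 Packing Bounds

The next bound is a form of the classical Fano and packing arguments.

**Proposition 4.2.** For every $\delta$, we have $\Psi_{\rm stat}(n)\le20\mathcal R$. If $\delta=0$, then also $\Psi_{\rm priv}(5n\varepsilon)\le20\mathcal R$ and $\Psi_{\rm pure}(20n\varepsilon)\le20\mathcal R$.

Together with (2.2), this gives the lower bound in Theorem 2.5.

### 4.3 Proof Strategy

Theorem 2.4 requires converting a large packing into a map $P$ that satisfies (4.1). For linear classes, $P$ comes from the maximizer in the definition of $\nu(V)$. For solid classes, it comes from a pattern with grouped columns. For polyhedral losses, it comes from a shattered set of functionals.

## 5 Graphs, Bands and Toeplitz Matrices

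In this section the loss is the operator norm. When $\delta>0$, we assume the conditions of Theorem 2.4.

**Corollary 5.1 (Covariance graphs).** Let $K$ consist of all $A$ with $\|A\|_{\rm op}\le1$ that are supported on the diagonal and on the edges of a given graph. Let $d_i$ be one plus the degree of vertex $i$. For $\delta>0$,
$$
\mathcal R^2\asymp_{\log}\min\Big\{1,\ \frac{\max_id_i}{n}+\frac{\sum_id_i^2}{n^2\varepsilon^2}\Big\}.
$$

**Corollary 5.2 (Bandable matrices).** Let $\mathcal K$ be defined by $|A_{ij}|\le M|i-j|^{-\beta-1}$ for $i\ne j$, or by $\max_j\sum_{i:|i-j|>k}|A_{ij}|\le Mk^{-\beta}$ for all $k\ge1$. For $\delta>0$,
$$
\mathcal R^2\asymp_{\log}\max_{1\le q\le k\le d/2}\min\Big\{\frac{k^{-2\beta}}q,\ \frac kn+\frac{dkq}{n^2\varepsilon^2}\Big\}.
$$

This is the rate that Cai and Li [8] obtained under $\rho$-zero-concentrated DP, with $\varepsilon^2$ in place of $\rho$.

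For an even $2\pi$-periodic function $f$, let $T_d(f)$ be the $d\times d$ Toeplitz matrix of its Fourier coefficients.

**Corollary 5.3 (Toeplitz matrices).** Let $K=\{T_d(f):\|f\|_\infty\le1,\ \|f\|_{C^\beta}\le M\}$. Assume $n\le cd^{1\wedge2\beta}$ and $n\varepsilon\ge1$. Then
$$
\mathcal R^2\asymp_{\log}(nd)^{-\frac{2\beta}{2\beta+1}}+(dn^2\varepsilon^2)^{-\frac\beta{\beta+1}}+\mathbf 1\{\delta=0\}\,(n\varepsilon)^{-2\beta}.
$$

The first term is the non-private rate of [9], up to a logarithm. Stationarity therefore reverses the dependence on dimension found in [8]: for $\delta>0$, a larger $d$ lowers the privacy cost. Pure privacy leaves the floor $(n\varepsilon)^{-2\beta}$.

## 6 Discussion

One entropy profile determines the pure DP minimax rate of every symmetric convex covariance class, in every norm. It also determines the approximate DP rate in the three settings of Theorem 2.4.

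The theory under approximate DP is not complete. Proposition 2.6 shows that a characterization for all classes and norms needs a quantity other than $H$. We do not know whether the best bound obtainable from Gaussian priors is that quantity.

There are other limits. Algorithm 1 takes exponential time in general, and we have not optimized the logarithms. Condition (2.1) is stronger than the sub-Gaussian assumption of [8], and exact sparsity is not a convex constraint. For zero-concentrated DP, our upper bounds give only what follows from pure DP.

## Appendix A. Proofs of the Upper Bounds

Put $Z_l=X_lX_l^\top-I$, so that $\mathbb EZ_l=A$. Polars are taken in $\operatorname{span}K$. The cited results (E1)–(E4) are stated in Appendix E.

### A.1 Proof of Lemma 3.2

Let $D\le CL^2$ be as in (E1). A maximal packing is a cover, so (3.1) and (E1) give
$$
\log\mathsf N(B^\circ,D\alpha K_{r_i}^\circ)\le D\kappa_i/\Lambda.
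$$
For $y\in B^\circ$, let $\pi_i(y)$ be a center of this cover with $y-\pi_i(y)\in D\alpha K_{r_i}^\circ$. Since $K_{r_0}\subseteq\alpha B$, we may take $\pi_0=0$.

We have $K_{r_i}^\circ\subseteq K_{r_{i-1}}^\circ\subseteq K^\circ+r_{i-1}^{-1}B_F$. Hence each increment can be written as
$$
\pi_i(y)-\pi_{i-1}(y)=2D\alpha\,(w+W/r_{i-1}),\qquad w\in K^\circ,\ W\in B_F.
$$
There are at most $e^{2D\kappa_i/\Lambda}$ distinct increments. Fix one decomposition of each, and let $\mathcal T_i$ consist of the matrices $\pm W$. Since $\kappa_i\ge\Lambda/2$, we get $\log|\mathcal T_i|\le4D\kappa_i/\Lambda$.

Let $x\in K^{(j)}$. Each increment with $i>j$ pairs with $x$ to at most $2D\alpha(2+2)$ in absolute value. Also $|\langle y-\pi_J(y),x\rangle|\le2D\alpha$, because $K_{r_J}=K$. Summing gives
$$
|\langle y-\pi_j(y),x\rangle|\le\alpha_1:=10JD\alpha.
$$
For $j=0$ this says that $K^{(0)}\subseteq\alpha_1B$. In general it says that $\log\mathsf N(B^\circ,\alpha_1(K^{(j)})^\circ)\le D\kappa_j/\Lambda$. A second use of (E1) gives
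$$
\log\mathsf N(K^{(j)},D\alpha_1B)\le D^2\kappa_j/\Lambda.
$$
Take $\eta=D\alpha_1$, and note that $4D^2/\Lambda\le1/(C_1L^3)$ for large $C_1$. ∎

### A.2 Proof of Proposition 3.3

Indices $(i,W)$ below range over $i\ge j$ and $W\in\mathcal T_i$. If a cell is not good, then by symmetry of the $\mathcal T_i$ each of its points $u$ has a pair $(i,W)$ with
$$
\langle W,A-u\rangle>r_i. \tag{A.1}
$$
Since $\kappa_i\ge\Lambda/2$, a probability bound of the form $e^{-c\kappa_i/L^3}$ survives a union over all tests and cells. For large $C_1$, it then contributes at most $(nd)^{-2}/4$.

#### Case 1: $\delta=0$ or $r_j\le1$

Let $\chi$ denote clipping to $[-\tau,\tau]$, where $\tau=C\log(en)$. Define
$$
Q(z)=\inf_{u\in C_z}\max_{(i,W)}\frac1{n'}\sum_l\chi\big(\langle W,Z_l-u\rangle-r_i/2\big).
$$
One record changes $Q$ by at most $2\tau/n'$. Select $\hat z$ by Lemma 3.1(i).

Fix $(i,W)$ and put $Y_l=\langle W,Z_l-A\rangle$. We claim that
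$$
\frac1{n'}\sum_l\chi(r_i/2+Y_l)\ge\frac{r_i\wedge1}8 \tag{A.2}
$$
except with probability $e^{-c\kappa_i/L^3}$.

- Suppose $r_i\le\tau$. Clipping changes the mean by at most $\mathbb E(|Y_1|-\tau/2)_+\le n^{-1/2}/4\le r_i/4$. By Hoeffding's inequality, (A.2) fails with probability at most $e^{-cn'r_i^2/\tau^2}$.
- Suppose $r_i>\tau$. If at most a tenth of the $Y_l$ lie below $-r_i/4$, the average is at least $0.9\tau/4-0.1\tau\ge1/8$. The contrary event has probability at most $2^{n'}(2e^{-r_i/(4\sigma)})^{n'/10}\le e^{-cn'r_i}$.

The claim follows because $n(r_i^2\wedge r_i)\ge\kappa_i$.

Suppose (A.2) holds for all tests. Since $\chi$ is odd and the $\mathcal T_i$ are symmetric, a cell containing $A$ has $Q\le0$. By (A.1) and monotonicity of $\chi$, a cell that is not good has $Q\ge(r_j\wedge1)/8$. Such a cell is selected with probability at most $e^{-c\varepsilon n'(r_j\wedge1)/\tau}$. This is at most $e^{-c\kappa_j/L^2}$, because $n\varepsilon(r_j\wedge1)\ge\kappa_j$ in the present case.

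#### Case 2: $\delta>0$ and $r_j>1$

Choose $h=\lceil CL\rceil$ and $m=4h+2$. Then choose $\theta=CL^2$ with a sufficiently large constant, and put $\lambda=1/(\sigma\theta)$. Draw a random ordered subsample of size $k+m=\lfloor\varepsilon n'/2\rfloor$. The assumption on $n\varepsilon$ gives $k\ge cn\varepsilon/L$.

For a set $U$ of $k$ indices in the subsample, define
$$
F_z(U)=\min_{u\in C_z}\ \log\sum_{(i,W)}\exp\Big\{\lambda\sum_{l\in U}\big(\langle W,Z_l-u\rangle-r_i/2\big)\Big\},\qquad \mu_U(z)\propto e^{-F_z(U)}.
$$
Call an index set of size at least $k$ *stable* if $\mu_U$ and $\mu_{U'}$ are $(0.1,\delta/3)$-close for all its $k$-subsets $U,U'$. Let $\omega$ equal $k+m$ minus the largest size of a stable set.

The rule adds Laplace noise of scale $2$ to $\omega$. If the result exceeds $h$, it rejects and returns a fixed index. Otherwise it draws $\hat z\sim\mu_U$, where $U$ consists of the first $k$ elements of the lexicographically first largest stable set.

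*Privacy.* Every $k$-set is stable, and subsets of stable sets of size at least $k$ are stable. Hence $\omega$ changes by at most one between neighboring subsamples, and the test is $(1/2,0)$-DP.

If $\omega>2h$, the test accepts with probability at most $\delta$. Otherwise $\omega\le2h+1$ on the neighbor. The two chosen stable sets then share at least $k+m-2h-(2h+1)-1=k$ unchanged records. Comparing both sampling laws with the law on these records shows that they are $(0.2,\delta)$-close.

The rule is therefore $(0.7,\delta)$-DP on the subsample. By Lemma 3.1(ii) it is $(\varepsilon,\delta)$-DP.

*Stability on typical data.* Fix $k$-sets $U,U'$, and condition on the records in $U\cap U'$. Define $F_z^0$ and $\mu^0$ by replacing each $Z_l$ with $l\in U\setminus U'$ by $A$. Starting from $U'$ gives the same $F^0_z$ and $\mu^0$.

Let $u_z$ attain the minimum in $F_z^0$. Let $\nu_z$ be the probability distribution on pairs $(i,W)$ that is proportional to the summands at $u_z$. Put
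$$
\Xi=\sum_{l\in U\setminus U'}(Z_l-A),\qquad \Delta_z=F_z(U)-F_z^0.
$$
Then
$$
\Delta_z=\min_{u\in C_z}\log\mathbb E_{\nu_z}\exp\{\lambda\langle W,\Xi\rangle-\lambda k\langle W,u-u_z\rangle\}.
$$
Since $C_z$ is convex, optimality of $u_z$ gives $\mathbb E_{\nu_z}\langle W,u-u_z\rangle\le0$ for all $u\in C_z$. Jensen's inequality and the choice $u=u_z$ therefore yield
$$
\lambda\,\mathbb E_{\nu_z}\langle W,\Xi\rangle\le\Delta_z\le\log\mathbb E_{\nu_z}e^{\lambda\langle W,\Xi\rangle}.
$$
Another use of Jensen's inequality gives $e^{\theta|\Delta_z|}\le\mathbb E_{\nu_z}e^{|\langle W,\Xi\rangle|/\sigma}$.

The matrix $\Xi$ is a sum of at most $m$ terms independent of $\mu^0$ and $\nu_z$. By (2.1), the random variable $\mathbb E_{\mu^0}e^{\theta|\Delta_z|}$ has mean at most $2^m$. So it is at most $e^{\theta/100}$, except with probability $2^me^{-\theta/100}$.

On this event, $\mathbb E_{\mu^0}e^{-\Delta_z}\in[e^{-0.01},e^{0.01}]$. The set $\{z:|\Delta_z|>0.02\}$ has mass at most $2e^{-\theta/100}$ under both $\mu^0$ and $\mu_U$. Outside that set, the ratio $\mu_U/\mu^0$ lies in $[e^{-0.03},e^{0.03}]$.

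The same holds for $U'$. Thus $\mu_U$ and $\mu_{U'}$ are $(0.06,5e^{-\theta/100})$-close, and hence $(0.1,\delta/3)$-close. There are at most $n^{2m}$ pairs $U,U'$. By the choice of $h$ and $\theta$, with probability at least $1-(nd)^{-2}/4$ we have $\omega=0$ and the test accepts. In that case $U=\{1,\dots,k\}$.

*Accuracy.* For this $U$, Bernstein's inequality gives
$$
\Big|k^{-1}\sum_{l\in U}\langle W,Z_l-A\rangle\Big|\le r_i/4
$$
except with probability $2e^{-ckr_i}\le e^{-c\kappa_i/L}$. Suppose this holds for all tests, and note that $\lambda kr_i\ge c\kappa_i/L^3$. A cell containing $A$ has
$$F_z(U)\le\log\sum_i|\mathcal T_i|e^{-\lambda kr_i/4}\le0.$$
By (A.1), a cell that is not good has $F_z(U)\ge\lambda kr_j/4$. Its mass under $\mu_U$ is therefore at most $e^{-c\kappa_j/L^3}$. ∎

### A.3 Proof of Theorem 2.3 and the upper bound in Theorem 2.5

Each record enters one stage of Algorithm 1. That stage is private given the earlier outputs, and later stages are post-processing. So the algorithm is $(\varepsilon,\delta)$-DP.

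We show by downward induction that, if all selections succeed, then for each $j$ there is $u\in K$ with
$$
\|u-t_j\|\le(J-j)\eta,\qquad A-u\in K^{(j)}. \tag{A.3}
$$
For $j=J$, take $u=0$. Suppose (A.3) holds at level $j\ge1$. Some $z\in\mathcal N_j$ satisfies $\|A-u-z\|\le\eta$, and so $A\in C_z$. The cells are independent of batch $j$, so Proposition 3.3 applies. The point witnessing that $C_{\hat z}$ is good satisfies (A.3) at level $j-1$.

At level $0$ we obtain $\|A-t_0\|\le(J+1)\eta$. Hence $\|\hat A-A\|\le CL^6\alpha$.

Some selection fails with probability at most $J(nd)^{-2}$. The loss is always at most $2\sqrt{nd}\,\alpha$, because $K\subseteq\sqrt{nd}\,K_{r_0}\subseteq\sqrt{nd}\,\alpha B$. Thus $\mathcal R\le CL^6\alpha$.

Finally, by (2.2), condition (3.1) holds for every $\alpha>\Lambda\Psi$ when $\delta>0$. When $\delta=0$, it holds for every $\alpha>\Lambda\Psi+\Psi_{\rm pure}(n\varepsilon/\Lambda)$. ∎

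## Appendix B. Proofs of the General Lower Bounds

### B.1 Proof of Theorem 4.1

We show that $\mathcal R<\alpha/24$ implies
$$
v\le3600\,nr^2\quad\text{and}\quad v\le240\,n\varepsilon r. \tag{B.1}
$$
This suffices. By convexity, (4.1) also holds for $(\lambda\alpha,\lambda r)$ whenever $0<\lambda\le1$. The choice $\lambda=1\wedge c(\sqrt{v/n}+v/(n\varepsilon))/r$ violates (B.1).

*The prior.* Put $\gamma=\alpha^2v/(100r^2)$ and
$$
\Phi(g)=\arg\min_{A\in K_r}\ \|PA-\alpha g\|_2^2+\gamma\|A\|_F^2.
$$
The pair $(P\Phi(g),\sqrt\gamma\,\Phi(g))$ is the projection of $(\alpha g,0)$ onto a convex set. So $\Phi$ is Lipschitz, with constant $\zeta=\alpha/\sqrt\gamma=10r/\sqrt v$.

The minimum is at most $\gamma r^2$ on the event in (4.1), and at most $\alpha^2\|g\|_2^2$ always. Since $\mathbb E\|g\|_2^4\le3v^2$,
$$
\mathbb E\|P\Phi(g)-\alpha g\|_2^2\le\frac{1+\sqrt3}{100}\,\alpha^2v\le\frac{\alpha^2v}{36}.
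$$
Given $g$, draw the data from $N(0,\Sigma_g)$, where $\Sigma_g=I+\Phi(g)/2$.

*Accuracy forces correlation.* After projecting onto $I+K$, we have a private estimator $\widehat\Sigma$ with risk at most $\alpha/12$. The vector $2P(\widehat\Sigma-I)/\alpha$ is then within $\sqrt v/3$ of $g$ in root mean square.

Let $\hat g$ be its projection onto the Euclidean ball of radius $3\sqrt v$. The projection adds an error of at most $(\|g\|_2-3\sqrt v)_+\le\|g\|_2^2/(12\sqrt v)$. Hence $\mathbb E\|\hat g-g\|_2^2\le v/4$, and so $\mathbb E\langle\hat g,g\rangle\ge v/2$.

The function $F(g)=\mathbb E[\hat g\mid g]$ is bounded and Lipschitz. Stein's identity gives
$$
\mathbb E\operatorname{div}F(g)\ge v/2. \tag{B.2}
$$

*Privacy limits correlation.* Fix a point $g$ where $\Phi$ is differentiable. Let $\xi_l$ be the score of $X_l$ with respect to $g$. Then $\operatorname{div}F(g)=\sum_l\mathbb E\langle\hat g,\xi_l\rangle$.

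The Gaussian Fisher information in a direction $W$ is $\frac12\|\Sigma_g^{-1/2}W\Sigma_g^{-1/2}\|_F^2\le2\|W\|_F^2$. Hence $\xi_l$ is centered, with covariance at most $\zeta^2I_v$. The Cauchy–Schwarz inequality gives
$$
\operatorname{div}F(g)\le3\sqrt v\cdot\sqrt{nv}\,\zeta=30r\sqrt{nv}.
$$

Next, compute $\hat g'$ after replacing $X_l$ by an independent copy. Then $\hat g'$ is independent of $\xi_l$, so $\mathbb E\langle\hat g',\xi_l\rangle=0$. Condition on both datasets. Apply Definition 1.1 to the positive and negative parts of $\langle\cdot,\xi_l\rangle$, which are bounded by $3\sqrt v\|\xi_l\|_2$. This yields
$$
\mathbb E\langle\hat g,\xi_l\rangle\le(e^\varepsilon-1)\,\mathbb E|\langle\hat g',\xi_l\rangle|+6\delta\sqrt v\,\mathbb E\|\xi_l\|_2\le6\varepsilon\sqrt v\,\zeta+6\delta v\zeta.
$$
By (4.1), $P$ is surjective, so $v\le d^2$ and $\delta\sqrt v\le\varepsilon$. Thus $\operatorname{div}F(g)\le120n\varepsilon r$. Comparing the two bounds with (B.2) proves (B.1). ∎

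### B.2 Proof of Proposition 4.2

Let $\alpha>20\mathcal R$, and take a private estimator with risk below $\alpha/20$. Let $A_1,\dots,A_M\in K_r$, with $M\ge2$, have mutual distances above $\alpha$. Put $P_0=N(0,I)$ and $P_j=N(0,I+A_j/2)$. Then
$$\mathrm{KL}(P_j\|P_0)\le r^2/8,\qquad \mathrm{TV}(P_j,P_0)\le1\wedge r/4.$$

The events $E_j=\{\|\widehat\Sigma-I-A_j/2\|\le\alpha/4\}$ are disjoint, and $E_j$ has probability at least $0.9$ under $P_j$. Choose $j$ such that $E_j$ has probability at most $1/M$ under $P_0$. Data processing gives
$$nr^2/8\ge0.9\log M-0.33\ge0.4\log M.$$
Hence $H(r,\alpha)\le nr^2$.

Now let $\delta=0$. Couple samples from $P_j$ and $P_0$ record by record. With probability at least $0.9$, they differ in at most $10n(1\wedge r/4)$ records. Group privacy gives $0.8\le e^{10n\varepsilon(1\wedge r/4)}/M$. Therefore $H(r,\alpha)\le20n\varepsilon(1\wedge r/4)$. ∎

## Appendix C. Proof of Theorem 2.4

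We use $\mathcal R\lesssim_{\log}\Psi$ and $\mathcal R\ge c\Psi_{\rm stat}(n)$ throughout.

### C.1 Linear classes

Write $\nu=\nu(V)$, and let $T$ attain the maximum. Trace duality between the nuclear norm and the operator norm of linear maps gives a finite representation
$$
A=\sum_i\lambda_i\langle y_i,A\rangle x_i\quad(A\in V),\qquad\sum_i\lambda_i=\nu,
$$
with $\lambda_i>0$, $x_i,y_i\in V$ and $\|x_i\|_{\rm op}=\|y_i\|_F=1$.

Since $\nu=\operatorname{tr}T=\sum_i\lambda_i\langle y_i,Tx_i\rangle$, we must have $Tx_i=y_i$. It follows that $T=\sum_i\lambda_iy_i\otimes y_i$ is positive definite, and that $T^{-1}=\sum_i\lambda_ix_i\otimes x_i$. For a standard Gaussian $G$ in $V$, (E3) then gives
$$
\mathbb E\|T^{-1/2}G\|_{\rm op}\le C\sqrt{\nu L}. \tag{C.1}
$$

*Entropy.* Work in $V$ and apply (E4) twice. The set $rT^{1/2}B_F$ is covered by $e^{Cr^2\nu/\rho^2}$ Frobenius balls of radius $\rho$. The image of each ball under $T^{-1/2}$ is covered by $e^{C\rho^2\nu L/\alpha^2}$ operator-norm balls of radius $\alpha$. Taking $\rho^2=r\alpha$ gives $H(r,2\alpha)\le CL\nu r/\alpha$. Hence $\Psi_{\rm priv}(n\varepsilon)\le2\wedge CL\nu/(n\varepsilon)$.

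*Lower bound.* Let $\varsigma_1\ge\varsigma_2\ge\cdots$ be the eigenvalues of $T$. They sum to $\nu$, so $v\varsigma_v\ge c\nu/L$ for some $v$. Let $\Pi$ project onto the span of the first $v$ eigenvectors, and put $P=\sqrt v\,\Pi T$.

For a standard Gaussian $g$ in that span, the matrix $A=\alpha v^{-1/2}T^{-1}g$ satisfies $PA=\alpha g$. Its covariance is at most $\alpha^2(v\varsigma_v)^{-1}T^{-1}$. So $\mathbb E\|A\|_{\rm op}\le C\alpha L$ by (C.1), and $\mathbb E\|A\|_F\le\alpha/\varsigma_v$.

By Markov's inequality, (4.1) holds with $\alpha=c/L$ and $r=C\alpha/\varsigma_v$. Theorem 4.1 gives $\mathcal R\gtrsim_{\log}1\wedge\nu/(n\varepsilon)$. This proves (a). ∎

### C.2 Solid classes under operator loss

Put $\ell=2(1+\log_2d)^2$. Call a pattern *regular* if every row has at most $\ell a$ pairs and every column has at most $\ell b$.

**Lemma C.1.** Every pattern $S$ contains a regular pattern of size at least $|S|/\ell$. Consequently, $S$ is a disjoint union of at most $CL^3$ regular patterns.

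*Proof.* Group the rows, and separately the columns, by the dyadic range of their counts. Some pair of groups contains a subset $S'$ with $|S'|\ge2|S|/\ell$. If its rows have counts in $[2^i,2^{i+1})$ in $S$, there are at most $|S|/2^i$ of them. Their average count in $S'$ is thus at least $2^{i+1}/\ell$. Columns behave in the same way. For the second claim, remove $S'$ and repeat. ∎

*Entropy.* Put $\alpha^2=\mathcal Q_{\rm op}$ and $\kappa(r)=nr^2\wedge n\varepsilon r$. We may assume $\alpha<1$, since $H(r,2)=0$. Patterns with a single pair show that all entries of matrices in $K$ are at most $\sqrt n\,\alpha$ in modulus.

Let $A\in K_r$. Deleting the entries of modulus at most $\alpha/d$ changes $A$ by at most $\alpha$. Split the remaining entries in three steps:

1. by dyadic ranges $(\mu,2\mu]$ of the modulus;
2. into patterns, putting diagonal entries together and assigning each other pair to the first binary digit where its indices differ;
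3. into regular patterns, by Lemma C.1.

This gives at most $CL^5$ pieces. Each piece is an array $x$ on a regular pattern $S$, with $\mu[1_S]\in\mathcal K$ and $s\mu^2\le r^2$. For each piece, set
$$
p=1\wedge\frac{\mu^2b}{2\alpha^2},\qquad q=\lfloor pa\rfloor.
$$

If $q=0$, then $\mu^2ab<2\alpha^2$. Schur's bound gives $\|x\|_{\rm op}\le2\mu\ell\sqrt{ab}\le3\ell\alpha$, and we discard the piece.

If $q\ge1$, then $\mu^2ab/q\ge2\alpha^2$. The definition of $\mathcal Q_{\rm op}$ now forces
$$
\frac bn+\frac{qsb}{an^2\varepsilon^2}\le\alpha^2.
$$
We have $ps\le r^2b/(2\alpha^2)$ and $ps\le2qs/a$. The first inequality gives $ps\le nr^2$. The product of the two gives $(ps)^2\le(n\varepsilon r)^2$. Hence $ps\le\kappa(r)$.

If $p=1$, keep the whole piece. If $p<1$, keep each entry independently with probability $p$ and divide it by $p$. In (E3), the variance parameter of the error is at most $4\mu^2\ell b/p=8\ell\alpha^2$. Each summand has norm at most $2\mu/p\le3\alpha$, because $\mu b\ge\mu\sqrt{ab}\ge\sqrt2\alpha$. By Markov's inequality, some outcome has at most $3ps$ entries and error at most $CL^2\alpha$.

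Add the pieces and round the entries to multiples of $\alpha/d$. The resulting matrix is within $CL^7\alpha$ of $A$. It has at most $CL^5\kappa(r)$ nonzero entries, each of modulus at most $C\sqrt n\,\alpha$. Counting such matrices gives
$$
H(r,CL^7\alpha)\le CL^6\kappa(r).
$$
By (2.2), $\Psi\lesssim_{\log}\sqrt{\mathcal Q_{\rm op}}$.

*Lower bound.* Fix an admissible triple $(S,\mu,q)$. We may assume that $S$ is regular. Indeed, the regular subset from Lemma C.1 has $s'\ge s/\ell$, $a'\ge a/\ell$ and $b'\ge b/\ell$. The integer $q'=\lceil qa'/a\rceil\wedge\lfloor a'\rfloor$ satisfies $q/(2a)\le q'/a'\le(1+\ell)q/a$. So the expression in $\mathcal Q_{\rm op}$ drops by at most a polylogarithmic factor.

There are $m_1=s/a$ rows and $m_2=s/b$ columns. Rows with at least $a/2$ pairs contain at least half of $S$, so there are at least $m_1/(2\ell)$ of them.

Color the columns independently and uniformly with $q$ colors, and put $w=\lceil a/(4q)\rceil\asymp a/q$. By the Paley–Zygmund inequality, each such row has at least $w$ pairs of a given color with probability at least $1/12$. So some coloring has $v\ge qm_1/(24\ell)$ row–color combinations $(i,e)$ with at least $w$ pairs. For each of them, fix a set $S_{ie}$ of exactly $w$ such pairs.

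Let $G=\sum g_{ie}1_{S_{ie}}$, with independent standard Gaussians $g_{ie}$. In (E3), the row variance is at most $\ell a$. The column variance matrix is nonnegative with row sums at most $\ell bw$. Hence $\mathbb E\|G\|_{\rm op}\le C\sqrt{\ell bwL}$. Put
$$
\mu'=\frac c{\sqrt L}\min\{\mu,(\ell bw)^{-1/2}\},\qquad r=C\mu'\sqrt{wv}.
$$
By solidity and Markov's inequality, $\mu'[G]\in K_r$ with probability at least $1-10^{-4}$.

For the $v$ chosen combinations, define
$$
(PA)_{ie}=\sqrt{v/m_2}\sum_{j\text{ of color }e}A_{ij}.
$$
The color classes partition the $m_2$ columns, so $\|PA\|_2^2\le v\|A\|_{\rm op}^2$. Moreover, $P(\mu'[G])=\alpha g$ with $\alpha=\mu'w\sqrt{v/m_2}$. Using $m_1/m_2=b/a$, we obtain
$$
\alpha\gtrsim_{\log}1\wedge\mu\sqrt{ab/q},\qquad\frac{\alpha\sqrt v}r\gtrsim_{\log}\sqrt b,\qquad\frac{\alpha v}r\gtrsim_{\log}\sqrt{qsb/a}.
$$
Theorem 4.1 gives $\mathcal R^2\gtrsim_{\log}\mathcal Q_{\rm op}$. ∎

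### C.3 Solid classes under Frobenius loss

Put $\alpha^2=\mathcal Q_F$. As before, all entries are at most $\sqrt n\,\alpha$. For $A\in K_r$, let $v$ be the largest index with $vA_{(v)}^2>\alpha^2$, or $v=0$ if there is none.

If $v\ge1$, then $v/n+v^2/(n\varepsilon)^2\le\alpha^2<r^2$, and so $v\le\kappa(r)$. The entries after the first $v$ have squared Frobenius norm at most $2\alpha^2\sum_{u\le d^2}1/u\le CL\alpha^2$. Rounding the first $v$ entries to multiples of $\alpha/d$ and counting gives $H(r,CL\alpha)\le CL\kappa(r)$. Hence $\Psi\lesssim_{\log}\sqrt{\mathcal Q_F}$.

Conversely, fix $A\in K$ and $v$ with $A_{(v)}>0$. Place independent $N(0,\mu'^2)$ variables, symmetrically, at the $v$ largest entries, where $\mu'=cA_{(v)}/\sqrt L$. Rows of $A$ have length at most one, so each row contains at most $A_{(v)}^{-2}$ of these positions.

By solidity and (E3), this random matrix lies in $K_r$, for $r=C\mu'\sqrt v$, with probability at least $1-10^{-4}$. Let $P$ list those $v$ entries, multiplied by $\sqrt v$. Then (4.1) holds with $\mu'\sqrt v$ in the role of $\alpha$. Theorem 4.1 gives $\mathcal R^2\gtrsim_{\log}\mathcal Q_F$, which completes (b). ∎

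### C.4 Polyhedral losses

We may assume $\Psi_{\rm priv}(n\varepsilon)\ge\Psi_{\rm stat}(n)$. Put $\alpha=\Psi_{\rm priv}(n\varepsilon)/2$. The definition of $\Psi_{\rm stat}$ at radius $1/(2\sqrt n)$, together with convexity, gives
$$\max_{A\in K}\|A\|\le\sqrt{nd}\,\Psi_{\rm stat}(n)\le2\sqrt{nd}\,\alpha.$$

Choose $r$ with $H(r,\alpha)>n\varepsilon r$. By (E2), the set $K_r$ shatters $v\ge cn\varepsilon r/\log^2(eNnd)$ of the functionals $\langle W_l,\cdot\rangle$, with margin $\alpha/8$. Let $P$ list these functionals, so that $\|PA\|_2\le\sqrt v\|A\|$.

For each sign vector $e$, take half the difference of the points realizing $e$ and $-e$. This gives $y\in P(K_r)$ with $e_iy_i\ge\alpha/8$ for all $i$. By separation, the convex set $P(K_r)$ contains the cube $[-\alpha/8,\alpha/8]^v$.

So (4.1) holds with $c\alpha/\sqrt L$ in place of $\alpha$. Theorem 4.1 gives $\mathcal R\ge c\alpha/(\sqrt L\log^2(eNnd))$. This proves (c). ∎

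## Appendix D. Proofs for the Examples

### D.1 Proof of Corollary 5.1

Every admissible pattern has $b\le\max_id_i$. The Cauchy–Schwarz inequality on its column counts gives $qsb/a\le sb\le\sum_id_i^2$.

For the reverse bound, take $\mu=1$ and $q=\lfloor a\rfloor$. A largest star gives the term $\max_id_i/n$, and the diagonal gives $sb=d$. A maximum cut contains at least half of the edges at every vertex. Choose the side of the cut and the dyadic range of degrees with the largest sum of squared degrees. The cut edges at those vertices form a pattern with $sb\ge cL^{-1}\sum_i(d_i-1)^2$. Now apply Theorem 2.4(b). ∎

### D.2 Proof of Corollary 5.2

Consider an admissible pattern with $b\ge8$. Some column has at least $b/2$ entries at distance more than $b/8$ from the diagonal. Either constraint then gives $\mu\le Cb^{-\beta-1}$, and so $\mu^2ab\le Cb^{-2\beta}$. For $b<8$, use the term $1$ in $\mathcal Q_{\rm op}$ instead. Since $s/a\le d$, the upper bound follows.

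For the lower bound, use $\lfloor d/(2k)\rfloor$ disjoint $k\times k$ blocks adjacent to the diagonal, with $\mu=ck^{-\beta-1}$. ∎

### D.3 Proof of Corollary 5.3

*Entropy.* Let $k\le cd$ and $\alpha=k^{-\beta}$. The $k$-th de la Vallée Poussin mean $f_k$ has degree below $2k$. It satisfies $\|f_k\|_\infty\le3$ and $\|f-f_k\|_\infty\le C\alpha$, and its Fourier coefficients are no larger in modulus than those of $f$.

If $\|T_d(f)\|_F\le r$, the mean square of $f_k$ is therefore at most $2r^2/d$. On a grid of $16k$ equally spaced points, at most $Ck\min\{1,r^2/(d\alpha^2)\}$ values of $f_k$ reach $\alpha$ in modulus.

Round the grid values toward zero to multiples of $\alpha$. By Bernstein's inequality for trigonometric polynomials, the rounded values determine $f$ uniformly to within $C\alpha$. Since $\|T_d(f)\|_{\rm op}\le\|f\|_\infty$,
$$
H(r,C\alpha)\le CLk\min\{1,r^2/(d\alpha^2)\}\le CLkr/(\sqrt d\,\alpha).
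$$
Put $k_*=(nd)^{1/(2\beta+1)}\wedge(dn^2\varepsilon^2)^{1/(2\beta+2)}$. Taking $k=\lfloor k_*\rfloor$ gives $\Psi\lesssim_{\log}k_*^{-\beta}$. Taking $k\asymp n\varepsilon/L^C$ bounds the pure term, and that bound is trivial if this value is below one. Theorems 2.3 and 2.5 give the upper bounds.

*Lower bound.* Fix a smooth bump $0\le\phi\le1$, supported in $(-1/2,1/2)$ and equal to one on $[-1/4,1/4]$. Put $\omega_j=\pi(j-1/2)/k$ and, for $|\omega|\le\pi$,
$$f_x(\omega)=\sum_{j\le k}x_j\phi\big(k(|\omega|-\omega_j)/\pi\big).$$
If $\|x\|_\infty\le c\alpha$, then $T_d(f_x)\in K_r$ with $r=\sqrt d\,\alpha$.

Let $u_j=d^{-1/2}(e^{\mathrm il\omega_j})_{l\le d}$ and $(PA)_j=u_j^*Au_j$. Then $\|PA\|_\infty\le\|A\|_{\rm op}$, and $(PT_d(f))_j$ is the Fejér mean of $f$ at $\omega_j$. The Fejér kernel has mass at most $Ck/d\le1/4$ outside $[-\pi/(4k),\pi/(4k)]$. Hence $\|PT_d(f_x)-x\|_\infty\le\|x\|_\infty/2$.

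It follows that $P(K_r)$ contains a cube of half-width $c\alpha/2$. Theorem 4.1 with $v=k=\lfloor k_*\rfloor$ gives $\mathcal R\gtrsim_{\log}k_*^{-\beta}$. For $k=\lceil30n\varepsilon\rceil$, the $2^k$ corners of the cube give $\Psi_{\rm pure}(20n\varepsilon)\ge c(n\varepsilon)^{-\beta}$. ∎

### D.4 Proof of Proposition 2.6

Put $\eta=d^{-1/4}$. A random choice gives symmetric matrices $z_1,\dots,z_M$ of unit Frobenius norm, with $|\langle z_i,z_j\rangle|\le\eta$ for $i\ne j$ and $\log M\asymp d^{3/2}$. Let $K=\operatorname{conv}\{\pm z_i\}$ and $\|A\|=\max_i|\langle z_i,A\rangle|$. Then $H(1,1/2)\ge\log M>n\varepsilon$, so $\Psi_{\rm priv}(n\varepsilon)\ge1/2$.

For the upper bound we use the thresholded histogram of [17]. Let $m_i=n^{-1}\sum_l\chi(\langle z_i,Z_l\rangle)$, with $\chi$ as in A.2, and let $k=\lceil1/\eta\rceil$. Soft-threshold the vector $(m_i)$ at its $(k+1)$-th largest modulus. The result has at most $k$ nonzero coordinates. One record changes each coordinate by at most $\Delta=4\tau/n$.

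Add Laplace noise of scale $\rho=k\Delta/\varepsilon$ to the nonzero coordinates. Then set to zero all values of modulus at most $\Delta+\rho\log(4k/\delta)$.

On neighboring datasets, the coordinates that are nonzero for both are released with privacy $(\varepsilon,0)$. On each dataset, the probability that any other coordinate survives is at most $\delta/4$. So the release is $(\varepsilon,\delta)$-DP.

Write $A=\sum_iw_iz_i$ with $\|w\|_1\le1$. Then $|\langle z_i,A\rangle|\le|w_i|+\eta$, so at most $k$ of these values exceed $2\eta$. By Hoeffding's inequality, $\max_i|m_i-\langle z_i,A\rangle|\le\eta$ with probability at least $1-1/d$. The soft threshold is then at most $3\eta$.

Since $\rho\le CLd^{-3/4}$, all released values are within $5\eta$ of $\langle z_i,A\rangle$ with probability at least $1-2/d$. Return $I+\hat A$, where $\hat A\in K$ fits these values best in maximum norm. The loss never exceeds $2$, so $\mathcal R\le C\eta$. ∎

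## Appendix E. Auxiliary Results

**(E1) Entropy duality** [20, Corollary 1.2]. For symmetric convex bodies $U,V\subset\mathbb R^p$,
$$
\log\mathsf N(U,V)\le C\log(1+p)\log\log(2+p)\,\log\mathsf N\big(V^\circ,(C\log(1+p))^{-1}U^\circ\big).
$$
In particular, for $p\le d^2$ there is $1\le D\le CL^2$ such that $\log\mathsf N(U,DV)\le D\log\mathsf N(V^\circ,U^\circ)$.

**(E2) Shattering** [2]. A set $\mathcal F\subset\mathbb R^N$ *shatters* a set $I$ of coordinates with margin $\gamma$ if there is $h\in\mathbb R^I$ with the following property: for each $e\in\{\pm1\}^I$, some $f\in\mathcal F$ has $e_i(f_i-h_i)\ge\gamma$ for all $i\in I$. Suppose $\mathcal F\subseteq[-M,M]^N$ contains $e^H\ge2$ points with mutual $\ell_\infty$ distances above $\alpha$. Then it shatters at least $cH/\log^2(8NM/\alpha)$ coordinates with margin $\alpha/8$.

**(E3) Matrix concentration** [27, Theorems 4.1.1 and 6.1.1]. Let $Y_i$ be independent centered random matrices with at most $d$ rows and columns. Put $V=\|\sum\mathbb EY_iY_i^\top\|_{\rm op}\vee\|\sum\mathbb EY_i^\top Y_i\|_{\rm op}$. If each $Y_i$ is a Gaussian multiple of a fixed matrix, then $\mathbb E\|\sum Y_i\|_{\rm op}\le C\sqrt{VL}$. If instead $\|Y_i\|_{\rm op}\le R$ for all $i$, then $\mathbb E\|\sum Y_i\|_{\rm op}\le C(\sqrt{VL}+RL)$.

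**(E4) Sudakov's inequality and its dual** [19, Section 3.3]. Let $U$ be a symmetric convex body with gauge $\|\cdot\|_U$, let $B_2$ be the Euclidean unit ball, and let $g$ be standard Gaussian. Then
$$
\log\mathsf N(U,\rho B_2)\le C\rho^{-2}\big(\mathbb E\|g\|_{U^\circ}\big)^2,\qquad\log\mathsf N(B_2,\rho U)\le C\rho^{-2}\big(\mathbb E\|g\|_U\big)^2.
$$
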